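\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Ext}{\mathcal E}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\supp}{supp}

\title{Additivity, locality and the sharp regularity of Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brouder, Dang, Laurent-Gengoux and Rejzner proved that a smooth field functional has a smooth Lagrangian if and only if it is additive and its differential is a smooth function depending smoothly on the field. We determine the role of each of these hypotheses.

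All the differentiability assumptions can be replaced by a Lipschitz estimate in norms of negative order. Additivity alone gives a functional of class $C^s$ a Lagrangian of class $C^t$ for every $t<s$, and this fails at $t=s$ for every $s\in[0,\infty]$. The required jet order is found up to an additive constant independent of $s$ and $t$. In particular, a functional is smooth and additive if and only if it has Lagrangians of every finite class. Finally, we construct a smooth additive functional whose differential is a smooth function at every field, but which has a smooth Lagrangian near no field.
\end{abstract}

\section{Motivation}

In perturbative algebraic quantum field theory, observables are functionals of a classical field, and interactions and counterterms must be local. This word has two meanings. A functional may be the integral of a Lagrangian, or it may be \emph{additive}:
\begin{equation}\label{add}
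F(\varphi+\psi_1+\psi_2)=F(\varphi+\psi_1)+F(\varphi+\psi_2)-F(\varphi)
\quad\text{if }\supp\psi_1\cap\supp\psi_2=\emptyset .
\end{equation}
Causality arguments produce the second property, while the calculus of variations uses the first. We measure the distance between them.

Let $M$ be a second countable manifold of dimension $d\ge1$ with a smooth positive density $dx$. Let $B\to M$ be a real vector bundle of rank $q\ge1$, and $U$ an open subset of the Fr\'echet space $E=\Gamma(M,B)$. A \emph{functional} is any map $F:U\to\R$; complex functionals are treated through their real and imaginary parts. We write $\pi_{k,K}$ for the $C^k$ seminorm on a compact set $K$. For non-integer $t$, $C^t$ denotes the H\"older class.

\begin{dfn}\label{deflocal}
Let $t\in[0,\infty]$. A \emph{$C^t$ Lagrangian of order $k$} for $F$ at $\varphi\in U$ is a compactly supported function $f\in C^t(J^kB)$ such that, for some compact $K$ and some $\delta>0$,
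\[
F(\varphi+\psi)=F(\varphi)+\int_M f(j^k_x\psi)\,dx
\qquad\text{whenever }\pi_{k,K}(\psi)<\delta .
\]
We call $F$ \emph{$C^t$-local} if it has a $C^t$ Lagrangian at every $\varphi\in U$, and \emph{local} if it is $C^\infty$-local.
\end{dfn}

After shrinking the neighborhood, raising $k$ and cutting off $f$, this is the notion of locality of Brouder, Dang, Laurent-Gengoux and Rejzner. Their main theorem \cite[Theorems I.2 and VI.3]{BDLR} states that a Bastiani smooth functional of a scalar field is local if and only if:
\begin{itemize}
\item[(H1)] $F$ is additive;
\item[(H2)] each differential $DF_\varphi$ is given by a test function $\nabla F_\varphi$;
\item[(H3)] the map $\varphi\mapsto\nabla F_\varphi\in\D(M)$ is Bastiani smooth.
\end{itemize}

Our first result reaches the same conclusion without assuming that any derivative of $F$ exists. For $m\ge1$, consider the seminorms of negative order
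\[
\pi_{-m,K}(\psi)=\sup\Big\{\Big|\int_M\langle g,\psi\rangle\,dx\Big|\ ;\
g\in\Gamma(M,B^*),\ \supp g\subset K,\ \pi_{m,K}(g)\le1\Big\}.
\]

\begin{thm}\label{thmA}
An arbitrary functional $F:U\to\R$ is local if and only if:
\begin{enumerate}
\item $F$ is additive;
\item for every $\varphi\in U$ and $m\ge1$, there are a neighborhood $V$ of $\varphi$, a compact set $K$ and a constant $C$ such that
\begin{equation}\label{lip}
|F(\varphi_1)-F(\varphi_2)|\le C\,\pi_{-m,K}(\varphi_1-\varphi_2),
\qquad\varphi_1,\varphi_2\in V .
\end{equation}
\end{enumerate}
\end{thm}

The second result drops (H2) and (H3) and puts nothing in their place. The classes $C^s$ of functionals are defined in Section~\ref{sec:fun}. For integer $s$ and for $s=\infty$ they are Bastiani's.

\begin{thm}\label{thmB}
Let $s,t\in[0,\infty]$. Every additive functional of class $C^s$ is $C^t$-local if and only if $t<s$. Conversely, every $C^t$-local functional is additive and of class $C^t$.

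In particular, a functional is Bastiani smooth and additive if and only if it is $C^N$-local for every integer $N$.
\end{thm}

The loss of regularity is tied to the order of the Lagrangian. Suppose that $t<s<\infty$ and that the $C^s$ estimates of $F$ involve $r$ derivatives of the field. Set
\begin{equation}\label{nu}
\nu=\max\Big\{\frac d{s-t},\ d+t\Big\}.
\end{equation}
We show that every order $k>dr+\nu$ can be achieved, and that $k\ge r+\nu$ is necessary in general. The two thresholds agree when $d=1$ or $r=0$. We do not close the gap $(d-1)r$ in the other cases.

One might hope that (H2) is enough to reach the endpoint $s=t=\infty$. The third result shows that it is not.

\begin{thm}\label{thmC}
There is a Bastiani smooth, additive, compactly supported functional $F$ on $C^\infty(M)$ with the following properties.
\begin{enumerate}
\item For every $\varphi$ and $n\ge1$, there is $a_{n,\varphi}\in\D(M)$ such that
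$D^nF_\varphi(\psi_1,\dots,\psi_n)=\int_M a_{n,\varphi}\,\psi_1\cdots\psi_n\,dx$.
\item $F$ has a smooth Lagrangian at no $\varphi\in C^\infty(M)$.
\end{enumerate}
\end{thm}

Let us compare these statements with earlier work. Condition (H3) was introduced in \cite{BDLR} to repair an argument in an early version of the paper of Brunetti, Fredenhagen and Ribeiro \cite{BFR}. The published version \cite[Proposition 2.2]{BFR} keeps the smoothness of $F$ and (H2), and asks that $\nabla F$ be locally bornological. Under either set of hypotheses, the support and each seminorm of $\nabla F_\varphi$ are locally bounded in $\varphi$, so the mean value theorem gives \eqref{lip}. Both are therefore covered by Theorem~\ref{thmA}. The criterion was extended to Fermi fields in \cite{BDFR} and to fibre bundles in \cite{BM}, again for smooth functionals with a regular gradient.

To our knowledge, it had not been decided whether a condition such as (H3) is needed at all. Theorem~\ref{thmC} settles this. It also shows that the definition of locality by Brunetti, D\"utsch and Fredenhagen \cite{BDF}, which requires additivity and derivatives with wave front sets conormal to the diagonal, is strictly weaker than Definition~\ref{deflocal}.

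For linear functionals, the positive part of Theorem~\ref{thmB} follows from Schwartz's structure theorem for compactly supported distributions \cite{Schwartz}. Integral representations of nonlinear additive functionals go back to Chacon and Friedman \cite{CF} and, for test functions, to Rao's work \cite{Rao} on a question of Gelfand and Vilenkin. These are measure-theoretic results, whereas our subject is the differentiability of the integrand.

Section~\ref{sec:fun} sets up the H\"older classes and reduces the problem to a cube. Section~\ref{sec:peetre} proves a nonlinear Peetre theorem, from which Section~\ref{sec:char} derives Theorem~\ref{thmA}. Section~\ref{sec:lag} constructs the Lagrangians of additive functionals, and Section~\ref{sec:ex} gives the counterexamples.

\section{Functionals of finite regularity}\label{sec:fun}

We write $\Delta_hA=A(\cdot+h)-A$ and $\Omega=[0,1]^d$. The space of $\R^q$-valued polynomials on $\R^d$ of degree at most $n$ is denoted by $\Pol_n$, and $|p|$ is the sum of the norms of the coefficients of $p$. On $\R^d$, jets have coordinates $(x,u)$ with $u=(u_\alpha)_{|\alpha|\le k}$, and $\pi_{k,K}(\psi)=\max_{|\alpha|\le k}\sup_K|\partial^\alpha\psi|$.

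\subsection{H\"older classes}

Recall that $F$ is $C^n$ in the sense of Bastiani if the iterated directional derivatives $D^lF:U\times E^l\to\R$ exist and are continuous for $0\le l\le n$.

Let $s=n+\sigma$ with $n$ an integer and $0\le\sigma<1$. Let $A$ be defined on the ball $\|\psi\|<\delta$ of a seminormed space. We denote by $\|A\|_{s,\delta}$ the least $C$ such that
\[
|D^lA_\psi(h_1,\dots,h_l)|\le C\quad(0\le l\le n),\qquad
|(D^nA_\psi-D^nA_{\psi'})(h_1,\dots,h_n)|\le C\|\psi-\psi'\|^\sigma
\]
for all $\psi,\psi'$ in the ball and all $\|h_i\|\le1$. The second condition is omitted if $\sigma=0$.

\begin{dfn}
A functional $F$ is \emph{of class $C^s$} if it is Bastiani $C^n$ and, for each $\varphi\in U$, we have $\|F(\varphi+\cdot)\|_{s,\delta}<\infty$ for some seminorm $\pi_{r,K}$ and some $\delta>0$. We then say that $F$ is \emph{controlled by $r$ derivatives} at $\varphi$. Class $C^\infty$ means Bastiani smooth.
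\end{dfn}

If $\sigma=0$, the bound is automatic: it follows by homogeneity from the continuity of $D^lF$ at $(\varphi,0)$. The next estimate is standard.

\begin{lem}\label{holder}
If $0\le t<s<\infty$ and $\|h\|<\delta\le1$, then
$\|\Delta_hA\|_{t,\delta}\le C\|h\|^{\min(1,s-t)}\|A\|_{s,2\delta}$.
\end{lem}

\begin{proof}
By the mean value theorem, the norms increase with $s$ up to constants. We may thus assume that $\theta=s-t\le1$ and $\|A\|_{s,2\delta}=1$. Write $t=n+\tau$ with $0\le\tau<1$. Each $D^lA$ with $l\le n$ is $\theta$-H\"older, which bounds the derivatives of $\Delta_hA$.

It remains to bound $\Delta_v\Delta_hD^nA$. If $\tau+\theta<1$, its norm is at most $C\min(\|v\|,\|h\|)^{\tau+\theta}$. If $\tau+\theta=1+\sigma\ge1$, we write one of the two differences as an integral of $D^{n+1}A$ and obtain $C\min(\|v\|\|h\|^\sigma,\|v\|^\sigma\|h\|)$. Both bounds are at most $C\|v\|^\tau\|h\|^\theta$.
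\end{proof}

\subsection{Additivity and reduction to a cube}

Since $U$ need not be convex, we require \eqref{add} only when the parallelogram $\varphi+[0,1]\psi_1+[0,1]\psi_2$ lies in $U$. By subdividing the parallelogram, it is enough to check additivity near each point of $U$.

\begin{lem}\label{easy}
A $C^t$-local functional is additive and of class $C^t$.
\end{lem}

\begin{proof}
If $\psi_1$ and $\psi_2$ have disjoint supports, one of their jets vanishes at each point. Hence \eqref{add} holds for the integrands. The regularity follows by differentiation under the integral sign.
\end{proof}

\begin{lem}\label{reduce}
Let $F$ be additive. Suppose that $F(\varphi+\psi)$ is defined for $\pi_{r,K}(\psi)<\delta$ and depends only on the germ of $\psi$ along $K$. Then, for small $\pi_{r,K}(\psi)$, the difference $F(\varphi+\psi)-F(\varphi)$ is a finite sum of terms
\begin{equation}\label{piece}
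F(\varphi+\xi\psi)-F(\varphi+\xi'\psi).
\end{equation}
In each term, $\xi$ and $\xi'$ are fixed test functions supported in the open unit cube of a chart onto $\R^d$ over which $B$ is trivial.
\end{lem}

\begin{proof}
Choose $\chi_1,\dots,\chi_n$ supported in such cubes, with sum $1$ near $K$. Choose $\zeta_i$ supported in the same cube as $\chi_i$ and equal to $1$ near $\supp\chi_i$. Put $m_i=\chi_1+\dots+\chi_i$ and $m_0=0$. Apply \eqref{add} at $\varphi+m_{i-1}\zeta_i\psi$ with the increments $\chi_i\psi$ and $m_{i-1}(1-\zeta_i)\psi$. This gives
\[
F(\varphi+m_i\psi)-F(\varphi+m_{i-1}\psi)
=F(\varphi+m_i\zeta_i\psi)-F(\varphi+m_{i-1}\zeta_i\psi).
\]
Now sum over $i$.
\end{proof}

Each term \eqref{piece} is an additive functional on a ball $\pi_{r,\Omega}<\delta'$ of $C^\infty(\R^d,\R^q)$. It vanishes at $0$ and depends only on $\psi|_\Omega$. We call this the \emph{model case}.

Multiplication by a test function is bounded for the seminorms of every order, positive or negative. So the terms \eqref{piece} inherit from $F$ the estimates \eqref{lip} with $K=\Omega$, as well as the $C^s$ estimates with the same $r$. Their Lagrangians at $0$ add up to a Lagrangian of $F$ at $\varphi$. The density $dx$ can be absorbed into the Lagrangian, so we use Lebesgue measure in the model case.

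\section{Peetre theorem for locally bounded maps}\label{sec:peetre}

Finiteness of order for nonlinear local operators was studied by Chrastina \cite{Chrastina} and Slov\'ak \cite{Slovak}. To obtain a smooth function on the jet bundle, one usually assumes that the operator preserves smooth families \cite{Slovak,NS}, or that it is Bastiani smooth \cite[Section VII]{BDLR}. We show that boundedness is enough.

\begin{thm}\label{peetre}
Let $V$ be an open neighborhood of $0$ in $C^\infty(\R^d,\R^q)$, and let $P:V\to C^\infty(\R^d)$ be a map such that:
\begin{enumerate}
\item $P(\psi)(x)$ depends only on $x$ and the germ of $\psi$ at $x$;
\item each function $\pi_{m,K}\circ P$ is locally bounded on $V$.
\end{enumerate}
Then, for every compact $K$, there are an integer $k$ and a smooth function $c$ on the space of $k$-jets such that $P(\psi)(x)=c(j_x^k\psi)$ for all $x\in K$ and all $\psi$ in a neighborhood of $0$.
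\end{thm}

In particular, the theorem applies to every continuous map with the first property. We need a classical fact from approximation theory, whose proof we recall.

\begin{lem}\label{diff}
Let $g$ be a function on an open subset of $\R^n$, and let $\gamma>0$. Suppose that, for each $m\ge1$ and each basis vector $e_i$, we have $\Delta^m_{\lambda e_i}g=O(|\lambda|^{\gamma m})$ as $\lambda\to0$, locally uniformly. Then $g$ is smooth.
\end{lem}

\begin{proof}
The case $m=1$ shows that $g$ is continuous. Fix $N\ge1$, $m\ge N/\gamma$, and $\rho\in\D(\R)$ of integral one. The operator
\[
g\longmapsto g-(-1)^m\!\int\rho(z)\,\Delta^m_{\eta ze_i}g\,dz
=\sum_{l=1}^m(-1)^{l+1}\binom ml\int\rho(z)\,g(\cdot+l\eta ze_i)\,dz
\]
is convolution in the $i$th variable with $\eta^{-1}\kappa(\cdot/\eta)$, for a fixed test function $\kappa$. Let $A_\eta$ be the product of these $n$ operators. By telescoping, $A_\eta g-g=O(\eta^N)$ locally uniformly. Hence all derivatives of order less than $N$ of
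\[
A_\eta^2g-A_{2\eta}^2g=(A_\eta+A_{2\eta})(A_\eta g-A_{2\eta}g)
\]
are $O(\eta)$. Summing over $\eta=2^{-j}$ shows that $g\in C^{N-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{peetre}]
Let $K\subset\{|x|<L\}$. There is a ball $V_1=\{\pi_{k,K_1}<\delta\}\subset V$ such that the functions $P(\psi)$, $\psi\in V_1$, have a common Lipschitz constant $C$ on $\{|x|\le L+2\}$.

\emph{Finite order.} This is a variant of the usual cut-off argument. Let $\psi,\psi'\in V_1$ have the same $k$-jet at a point $x$ with $|x|<L+1$. Take $\beta\in\D(\{|y|<1\})$ equal to $1$ near $0$, and set
\[
\psi_\eps=\psi+\beta\big((\cdot-x)/\eps\big)(\psi'-\psi).
\]
Taylor's formula gives $\pi_{k,K_1}(\psi_\eps-\psi)=O(\eps)$, so $\psi_\eps\in V_1$ for small $\eps$. This function equals $\psi'$ near $x$ and equals $\psi$ near $x+\eps e_1$. Therefore $|P(\psi')(x)-P(\psi)(x)|\le2C\eps$. Letting $\eps\to0$, we find that $P(\psi)(x)$ depends only on $j^k_x\psi$.

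\emph{Smoothness.} Put $b=(k+1)^2$. Choose $\delta_1>0$ such that the compact set
$\mathcal B=\{p\in\Pol_{k+b}\,;\,|p|\le2\delta_1\}$
lies in $V_1$. By the second hypothesis, each $x$-derivative of $P(p)$ is bounded on $\{|x|\le L+1\}$, uniformly in $p\in\mathcal B$. Define
\[
g(x,p)=P(p)(x),\qquad |x|<L,\quad p\in\Pol_k,\quad|p|<\delta_1 .
\]
Its differences in $x$ satisfy the hypothesis of Lemma~\ref{diff}. For the differences in $p$, we use a device from the theory of linear functional equations \cite{Kemperman}: each increment is chosen to eliminate one evaluation point.

Fix $m\ge1$, a point $(x,p)$, and a small nonzero $v\in\Pol_k$. Put $\eps=|v|^{1/(b+1)}$ and, for $1\le l\le m$,
\[
h_l(y)=v(y)\Big(1-\Big(\frac{y_1-x_1}{l\eps}\Big)^{k+1}\Big)^{k+1}\in\Pol_{k+b}.
\]
Then $j^k_xh_l=j^k_xv$, the $k$-jet of $h_l$ vanishes at $x+l\eps e_1$, and $|h_l|=O(|v|\eps^{-b})=O(\eps)$. For small $v$, uniformly in $(x,p)$, we have $m\eps<1$ and all the arguments of $P$ in
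\[
G(y)=\sum_{S\subset\{1,\dots,m\}}(-1)^{m-|S|}\,P\Big(p+\sum_{l\in S}h_l\Big)(y)
\]
belong to $\mathcal B$. Thus $\partial_1^mG$ is bounded on $\{|y|\le L+1\}$ independently of $x,p,v$.

At $y=x+l\eps e_1$, the terms $S$ and $S\cup\{l\}$, with $l\notin S$, cancel by the first step. So $G$ vanishes at these $m$ points. At $y=x$, the first step gives $G(x)=\Delta_v^mg(x,p)$, the difference being taken in $p$. Consequently
\[
|\Delta^m_vg(x,p)|=|\Delta^m_{\eps e_1}G(x)|\le C_m\eps^m=C_m|v|^{m/(b+1)}.
\]
By Lemma~\ref{diff}, $g$ is smooth.

For $\psi$ near $0$ and $x\in K$, we have $P(\psi)(x)=g(x,p)$, where $p$ is the Taylor polynomial of degree $k$ of $\psi$ at $x$. This is a smooth function of $j^k_x\psi$ near $K\times\{0\}$, and a cut-off extends it to all jets.
\end{proof}

\section{Characterization of local functionals}\label{sec:char}

\subsection{Existence of the gradient}

Up to a small error in a norm of negative order, any two perturbations can be given disjoint supports. Additivity then forces $F$ to be almost linear at small scales.

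\begin{lem}\label{grad}
In the model case, suppose that \eqref{lip} holds near $\varphi$ with $m=1$ and $K=\Omega$. Then the directional derivative $DF_\varphi(h)$ exists for every $h$ and is linear in $h$.
\end{lem}

\begin{proof}
The functional $G=F(\varphi+\cdot)-F(\varphi)$ is $\pi_{-1,\Omega}$-Lipschitz on some ball $\{\pi_{k,K_1}<\delta\}$. Choose smooth $1$-periodic functions $a,b$ on $\R$, both of mean one, with disjoint supports. Set $a_\eps(y)=a(y_1/\eps)$ and $b_\eps(y)=b(y_1/\eps)$. The functions $a-1$ and $b-1$ have bounded primitives. For fixed $h,h'$, an integration by parts therefore gives
\[
\pi_{-1,\Omega}(a_\eps h-h)+\pi_{-1,\Omega}(b_\eps h'-h')=O(\eps).
\]
Let $\lambda=\eps^{k+1}$. Then $\lambda a_\eps h$ and $\lambda b_\eps h'$ are $O(\eps)$ for $\pi_{k,K_1}$, and their supports are disjoint. For small $\eps$, additivity gives
\[
G(\lambda a_\eps h+\lambda b_\eps h')=G(\lambda a_\eps h)+G(\lambda b_\eps h').
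\]
Applying the Lipschitz estimate to each term, we obtain
\begin{equation}\label{almost}
G(\lambda h+\lambda h')-G(\lambda h)-G(\lambda h')=O(\lambda^{1+1/(k+1)}).
\end{equation}

We conclude by Hyers's dyadic argument \cite{Hyers}. With $h'=h$, \eqref{almost} shows that $\ell(h)=\lim_n2^nG(2^{-n}h)$ exists. It also gives $\ell(h+h')=\ell(h)+\ell(h')$. Since $|\ell|\le C\pi_{-1,\Omega}$, the map $\ell$ is linear. For large $n$, the functions $z\mapsto2^nG(2^{-n}zh)$ are uniformly Lipschitz on $[-2,2]$, so they converge uniformly to $z\ell(h)$. Writing $\lambda=2^{-n}z$ with $1\le|z|\le2$, we get $G(\lambda h)/\lambda\to\ell(h)$ as $\lambda\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

Suppose first that $F$ is local. It is additive by Lemma~\ref{easy}. Let $f$ be a smooth Lagrangian of order $k$ at $\varphi$. After integration by parts, $DF_{\varphi+\psi}$ is given by the Euler--Lagrange expression of $f$ evaluated on $\psi$. This section is supported in a fixed compact set $K$, and its $C^m$ norm is bounded for $\pi_{2k+m,K}(\psi)\le1$. The mean value theorem gives \eqref{lip}.

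Conversely, assume the two conditions. By \eqref{lip} with $m=1$, Lemma~\ref{reduce} applies, so it suffices to find a smooth Lagrangian at $0$ in the model case.

By Lemma~\ref{grad}, $DF_\psi$ exists at every point $\psi$ of the domain. For each $m$ and every test function $h$,
\[
|DF_\psi(h)|\le C\pi_{-m,\Omega}(h)\le C'\|h\|_{H^{-m}},
\]
with constants locally uniform in $\psi$. By duality and the Sobolev embedding, $DF_\psi$ is given by a smooth function $P(\psi)$ supported in $\Omega$. Each $C^m$ norm of $P(\psi)$ is locally bounded in $\psi$.

Suppose that $\psi=\psi'$ on an open set $O$, and let $h$ be a test function supported in $O$. Additivity gives $F(\psi+\lambda h)-F(\psi)=F(\psi'+\lambda h)-F(\psi')$ for small $\lambda$. Hence $P(\psi)=P(\psi')$ on $O$.

Apply Theorem~\ref{peetre} to the components of $P$ on a compact neighborhood of $\Omega$, and cut off in $x$. We obtain a smooth $c$, compactly supported in $x$, such that $P(\psi)(x)=c(j^k_x\psi)$ for all $x$ and all $\psi$ in a convex neighborhood of $0$. We finish with the homotopy formula used in \cite{BDLR,BFR}:
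\[
F(\psi)=\int_0^1DF_{\lambda\psi}(\psi)\,d\lambda=\int f(j^k_x\psi)\,dx,
\qquad f(x,u)=\int_0^1c(x,\lambda u)\cdot u_0\,d\lambda .
\]
After a cut-off in $u$ and an increase of $k$, this is a smooth Lagrangian at $0$.\qed

\section{Lagrangians of additive functionals}\label{sec:lag}

This section proves the positive part of Theorem~\ref{thmB} in quantitative form.

\begin{thm}\label{quant}
Let $0\le t<s<\infty$. Let $F$ be additive, of class $C^s$, and controlled by $r$ derivatives at $\varphi$. Then $F$ has a $C^t$ Lagrangian of order $k$ at $\varphi$ for every integer $k>dr+\nu$, where $\nu$ is given by \eqref{nu}.
\end{thm}

The homotopy formula is no longer available, because $DF$ may be singular or may not exist. Instead, we cut $F$ into pieces carried by dyadic cubes and evaluate each piece on Taylor polynomials of the field. This gives local functionals $\Phi_j$ converging to $F$. Their Lagrangians need not converge, but an integration by parts gives $\Phi_{j+1}-\Phi_j$ a small Lagrangian.

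Since $s>0$, the $C^s$ bound shows that $F(\varphi+\psi)=F(\varphi+\psi')$ if $\pi_{r,K}(\psi-\psi')=0$. By Lemma~\ref{reduce}, we may work in the model case. The inequality on $k$ is strict, so we may lower $s$ slightly and assume that it is not an integer.

\subsection{Cutting a functional into boxes}

Let $X$ be the Banach space of maps $\psi:\Omega\to\R^q$ whose derivatives $\partial^\alpha\psi$, $\alpha\in\{0,\dots,r\}^d$, are continuous on $\Omega$. For a box $Q=\prod_\mu[a_\mu,b_\mu]\subset\Omega$ with nonempty interior, put
\[
\|\psi\|_Q=\max_{\alpha\in\{0,\dots,r\}^d}\ \sup_Q|\partial^\alpha\psi|,
\qquad\|\psi\|=\|\psi\|_\Omega .
\]
From now on, the H\"older norms of functionals refer to $\|\cdot\|$. Smooth maps are dense in $X$, as one sees by dilating and mollifying.

\begin{lem}\label{extend}
$F$ extends to a ball of $X$, with $\|F\|_{s,\delta}<\infty$. On this ball, \eqref{add} holds whenever $\psi_1=0$ on $\{y_\mu\le c\}$ and $\psi_2=0$ on $\{y_\mu\ge c\}$, for some $\mu$ and some $0<c<1$.
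\end{lem}

\begin{proof}
We have $\pi_{r,\Omega}\le\|\cdot\|$. The derivatives $D^lF$, $l<s$, are bounded and uniformly continuous, so they extend by density. The fundamental theorem of calculus passes to the limit and shows that these extensions are the derivatives of the extended functional.

Take a smooth $\eta$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put $\eta_\eps=\eta((y_\mu-c)/\eps)$. On $\{c\le y_\mu\le c+2\eps\}$ we have $\partial^\alpha\psi_1=o(\eps^{r-\alpha_\mu})$. Hence $\eta_\eps\psi_1\to\psi_1$ in $X$, and $\psi_1$ is a limit of smooth maps supported in $\{y_\mu>c\}$. Likewise, $\psi_2$ is a limit of smooth maps supported in $\{y_\mu<c\}$. We pass to the limit in \eqref{add}.
\end{proof}

As in F.~Riesz's proof of his representation theorem, we build a distribution function by applying $F$ to truncated fields. For $0<c\le1$, let $S^\mu_c\psi$ equal $\psi$ on $\{y_\mu\le c\}$, and equal
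\[
\sum_{l=0}^r\frac{(y_\mu-c)^l}{l!}\,\partial_\mu^l\psi\big|_{y_\mu=c}
\]
on $\{y_\mu\ge c\}$. Set $S^\mu_0=0$. These operators have norm at most $3$ on $X$, and those with different $\mu$ commute. For a box $Q$, define
\[
F_Q(\psi)=\sum_{c\in\prod_\mu\{a_\mu,b_\mu\}}(-1)^{\#\{\mu\,;\,c_\mu=a_\mu\}}\,
F(S^1_{c_1}\cdots S^d_{c_d}\psi).
\]

\begin{lem}\label{boxes}
There are $\delta_1>0$ and $C$, independent of $Q$, such that $F_Q$ is defined for $\|\psi\|<2\delta_1$ and:
\begin{enumerate}
\item $F_\Omega=F$, and $F_Q=\sum_RF_R$ if a grid divides $Q$ into boxes $R$;
\item $\|\Delta_hF_Q\|_{\tau,\delta_1}\le C\|h\|_Q^{\min(1,s-\tau)}$ for $\tau\in\{0,t\}$ and $\|h\|<\delta_1$.
\end{enumerate}
\end{lem}

\begin{proof}
The first item follows by telescoping, since $S^\mu_1=\mathrm{id}$, $S^\mu_0=0$ and $F(0)=0$. All the operators below have norms bounded independently of $Q$, so a single small $\delta_1$ keeps every argument in the domain of $F$.

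We claim that $F_Q(\psi+h)=F_Q(\psi)$ if $h$ vanishes on a slab $\{a_\mu\le y_\mu\le b_\mu\}$. Group the terms of $F_Q$ in pairs
\[
F(S^\mu_{b_\mu}S'\psi)-F(S^\mu_{a_\mu}S'\psi),
\]
where $S'$ is a product of truncations in the other variables. The map $S'h$ also vanishes on the slab. Hence $S^\mu_{b_\mu}S'h=S^\mu_{a_\mu}S'h$; call this map $\psi_2$. If $a_\mu=0$, then $\psi_2=0$ and the pair is unchanged. Otherwise, $\psi_2$ vanishes on $\{y_\mu\ge a_\mu\}$, while $\psi_1=(S^\mu_{b_\mu}-S^\mu_{a_\mu})S'\psi$ vanishes on $\{y_\mu\le a_\mu\}$. Lemma~\ref{extend}, applied at $S^\mu_{a_\mu}S'\psi$, shows that the pair is again unchanged. This proves the claim.

Let $\Ext^\mu\psi$ agree with $\psi$ on the slab and be continued on both sides by its Taylor polynomials of degree $r$ in $y_\mu$. Put $\Ext_Q=\Ext^1\cdots\Ext^d$. Then $\|\Ext_Qh\|\le3^d\|h\|_Q$, and the claim gives $F_Q=F_Q\circ\Ext_Q$. So $F_Q$ is a signed sum of $2^d$ terms $F\circ L$, with $L$ linear and $\|Lh\|\le9^d\|h\|_Q$. Since $\Delta_h(F\circ L)=(\Delta_{Lh}F)\circ L$, the second item follows from Lemma~\ref{holder}.
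\end{proof}

\subsection{Approximation by local functionals}

Put $k'=k-dr$. The inequality $k'>\nu$ gives $k'(s-t)>d$ and $k'>d+t$, hence also $k's>d+t$. Thus there is $\gamma>0$ such that
\begin{equation}\label{gamma}
k'\min(1,s-t)\ge d+\gamma,\qquad k'\min(1,s)\ge d+t+\gamma .
\end{equation}

Write $\Pol=\Pol_{k-1}$. For a $k$-jet $(x,u)$, let $T(x,u)\in\Pol$ be the polynomial
\[
y\longmapsto\sum_{|\alpha|<k}u_\alpha\frac{(y-x)^\alpha}{\alpha!},
\]
and write $T_x\psi=T(j^k_x\psi)$. Choose $\delta_2\le\delta_1/3$ such that $\|T(x,u)\|<\delta_1/3$ on the bounded convex set
\[
W=\{(x,u)\,;\,x\in(-1,2)^d,\ \max_\alpha|u_\alpha|<\delta_2\}.
\]
For the rest of the section, $\psi$ is smooth with $\pi_{k,\Omega}(\psi)<\delta_2$. In particular $\|\psi\|<\delta_1/3$.

Fix $\rho\in\D((0,1)^d)$ and $\kappa\in\D(\Pol)$, both of integral one. For a dyadic cube $Q=x_Q+[0,\eps]^d\subset\Omega$ of side $\eps=2^{-j}$ and for $p\in\Pol$, set
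\[
\rho_Q(x)=\eps^{-d}\rho\Big(\frac{x-x_Q}\eps\Big),\qquad
p_Q(y)=\eps^k\,p\Big(\frac{y-x_Q}\eps\Big).
\]
For $p\in\supp\kappa$ we have
\begin{equation}\label{pQ}
\|p_Q\|\le C\eps,\qquad\|p_Q\|_Q\le C\eps^{k'} .
\end{equation}
We only use $j\ge j_0$, with $j_0$ so large that $\|p_Q\|<\delta_1/3$. For a box $R\subset Q$, and for $T\in\Pol$ with $\|T\|<\delta_1$, define
\[
F_R^Q(T)=\int_\Pol F_R(T+p_Q)\,\kappa(p)\,dp .
\]
This is a mollification on the finite-dimensional space $\Pol$, so it is smooth in $T$. Finally, put
\[
f_j(x,u)=\sum_{Q\text{ of side }2^{-j}}\rho_Q(x)\,F^Q_Q(T(x,u)),
\qquad\Phi_j(\psi)=\int_\Omega f_j(j^k_x\psi)\,dx .
\]

\begin{lem}\label{conv}
$\Phi_j(\psi)\to F(\psi)$ as $j\to\infty$.
\end{lem}

\begin{proof}
By the first item of Lemma~\ref{boxes},
\[
\Phi_j(\psi)-F(\psi)=\sum_Q\iint\rho_Q(x)\kappa(p)\,
\big(F_Q(T_x\psi+p_Q)-F_Q(\psi)\big)\,dp\,dx .
\]
For $x\in Q$, the increment $h=T_x\psi+p_Q-\psi$ satisfies $\|h\|<\delta_1$. Taylor's formula and \eqref{pQ} give $\|h\|_Q\le C\eps^{k'}$. There are $\eps^{-d}$ cubes, so the sum is $O(\eps^{k'\min(1,s)-d})$. It tends to zero by \eqref{gamma}.
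\end{proof}

\begin{lem}\label{small}
There are functions $g_j\in C^t(W)$, vanishing for $x\notin\Omega$, such that
\[
\Phi_{j+1}(\psi)-\Phi_j(\psi)=\int_\Omega g_j(j^k_x\psi)\,dx,
\qquad\|g_j\|_{C^t(W)}\le C2^{-\gamma j}.
\]
\end{lem}

\begin{proof}
Let $R$ run over the dyadic cubes of side $\eps/2$, and let $Q$ be the parent of $R$. The function $\rho_Q-\rho_R$ has integral zero. It is therefore the divergence of a smooth vector field $w_R$ compactly supported in the interior of $Q$. There are only $2^d$ relative positions of $R$ in $Q$, so by scaling we can arrange that $|\partial^\alpha w_R|\le C_\alpha\eps^{1-d-|\alpha|}$.

Since $F_Q^Q=\sum_{R\subset Q}F_R^Q$, an integration by parts gives
\begin{equation}\label{ibp}
\Phi_{j+1}(\psi)-\Phi_j(\psi)=\sum_R\int\Big(\rho_R\,(F^R_R-F^Q_R)(T_x\psi)
+\sum_\mu w_R^\mu\,\frac{\partial}{\partial x_\mu}F^Q_R(T_x\psi)\Big)dx .
\end{equation}

The derivative of a Taylor polynomial with respect to its base point contains only terms of top degree:
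\[
\frac{\partial}{\partial x_\mu}T_x\psi(y)
=\sum_{|\alpha|=k-1}\partial^{\alpha+e_\mu}\psi(x)\frac{(y-x)^\alpha}{\alpha!}
=\eps^{-1}(v_\mu)_Q(y).
\]
Here $v_\mu\in\Pol$ depends on $(x,u)=j^k_x\psi$ and is given by
\[
v_\mu(z)=\sum_{|\alpha|=k-1}\frac{u_{\alpha+e_\mu}}{\alpha!}\Big(z-\frac{x-x_Q}\eps\Big)^\alpha .
\]
We have $F^Q_R(T+\lambda v_Q)=\int F_R(T+p_Q)\kappa(p-\lambda v)\,dp$, and $\int D\kappa_p(v)\,dp=0$. Hence
\[
\frac{\partial}{\partial x_\mu}F^Q_R(T_x\psi)
=-\eps^{-1}\int_\Pol(\Delta_{p_Q}F_R)(T_x\psi)\,D\kappa_p(v_\mu)\,dp .
\]
So the right side of \eqref{ibp} is $\int g_j(j_x^k\psi)\,dx$, with
\[
g_j=\sum_R\int_\Pol\Big(a_{R,p}\cdot(\Delta_{p_R}F_R)\circ T
-a'_{R,p}\cdot(\Delta_{p_Q}F_R)\circ T\Big)dp,
\]
\[
a_{R,p}=\rho_R\,\kappa(p),\qquad
a'_{R,p}=a_{R,p}+\eps^{-1}\sum_\mu w^\mu_R\,D\kappa_p(v_\mu).
\]

Consider one of the two products under the integral and call its factors $a$ and $b$. The first is smooth, and its derivatives of order $l$ in $(x,u)$ are $O(\eps^{-d-l})$. Thus
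\[
\|a\|_{C^0}\le C\eps^{-d},\qquad\|a\|_{C^t}\le C\eps^{-d-t}.
\]
The map $T:W\to X$ is a fixed polynomial map. For the second factor, Lemma~\ref{boxes}, \eqref{pQ} and \eqref{gamma} therefore give
\[
\|b\|_{C^t}\le C\eps^{d+\gamma},\qquad\|b\|_{C^0}\le C\eps^{d+t+\gamma}.
\]
On a bounded convex domain, H\"older norms satisfy \cite[Theorem A.7]{Hormander}
\[
\|ab\|_{C^t}\le C\big(\|a\|_{C^0}\|b\|_{C^t}+\|a\|_{C^t}\|b\|_{C^0}\big).
\]
Hence $\|ab\|_{C^t}\le C\eps^\gamma$, uniformly in $R$ and in $p\in\supp\kappa$. The summand indexed by $R$ is supported over the interior of $Q$, so each point lies in the support of at most $2^d$ summands. The bound on $g_j$ follows.
\end{proof}

\subsection{Proof of Theorem~\ref{quant}}

By Lemma~\ref{small}, the function $f=f_{j_0}+\sum_{j\ge j_0}g_j$ is of class $C^t$ on $W$ and vanishes for $x\notin\Omega$. By Lemma~\ref{conv},
\[
\int_\Omega f(j^k_x\psi)\,dx=\lim_{j\to\infty}\Phi_j(\psi)=F(\psi)
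\qquad\text{if }\pi_{k,\Omega}(\psi)<\delta_2 .
\]
Multiply $f$ by a cut-off in $u$ equal to $1$ near $0$, and decrease $\delta_2$. This gives the required Lagrangian.\qed

\section{Non-local additive functionals}\label{sec:ex}

Both examples live in one chart and involve one component of the field. We therefore write them for scalar fields on $\R^d$. They transfer to any $M$ and $B$, the polynomial perturbations used below being cut off away from the origin.

\subsection{The loss of regularity cannot be avoided}

\begin{prop}\label{lower}
Let $0\le t\le s<\infty$ and let $r\ge0$ be an integer. There is an additive functional of class $C^s$, controlled by $r$ derivatives, for which the order $k$ of any $C^t$ Lagrangian at $0$ satisfies
\[
k\ge r+d+t\qquad\text{and}\qquad(k-r)(s-t)\ge d .
\]
In particular, no such Lagrangian exists if $t=s$.
\end{prop}

\begin{proof}
Let $g:\R\to\R$ be smooth on $(0,\infty)$, with $g(z)=z$ for $z\le0$ and $g(z)=z+z^s/|\log z|$ for $0<z<1/2$. Then $g$ is of class $C^s$, and so is the additive functional
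\[
F(\psi)=g\big(\partial_1^r\psi(0)\big).
\]
Let $f$ be a $C^t$ Lagrangian of order $k$ at $0$, and put $N=\lfloor t\rfloor+1$. The $N$th differences of $f$ with step $v$ are $O(|v|^t)$.

Take $\beta\in\D(\{|x|<1\})$ with $\partial_1^r\beta(0)=1$. Set $\beta_\eps=c\,\eps^k\beta(\cdot/\eps)$ and $h=c\,\eps^{k-r}$. The constant $c>0$ is fixed so small that $\pi_{k,K}$ of every translate of $\beta_\eps$, $\eps\le1$, is less than half the radius $\delta$ of Definition~\ref{deflocal}.

First, translate the bump. We have
\[
\sum_{l=0}^N(-1)^l\binom Nl\Big(F\big(-\beta_\eps(\cdot-l\eps e_1)\big)-F(0)\Big)=-h,
\]
because only $l=0$ contributes. Insert the Lagrangian and translate the integration variable in each term. The left side becomes an integral over $\{|x|<\eps\}$ of two $N$th differences of $f$ in $x$, with step $\eps e_1$. Hence $h=O(\eps^{d+t})$, which is the first inequality. In particular $h\to0$.

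Next, put $p(y)=y_1^r/r!$. For small $\eps$,
\[
\sum_{l=0}^N(-1)^l\binom Nl\Big(F(\beta_\eps-lhp)-F(-lhp)\Big)=\frac{h^s}{|\log h|}.
\]
Indeed, the linear part of $g$ cancels, and the only positive argument of $g$ is $h$, at $l=0$. The left side is an integral over $\{|x|<\eps\}$ of two $N$th differences of $f$ in $u$, with step $O(h)$. So $h^{s-t}\le C\eps^d|\log h|$. Letting $\eps\to0$ gives the second inequality.
\end{proof}

\subsection{A nowhere local functional with smooth gradients}

A graph cannot approach a point vertically. We use this to build a singularity that no single field detects, and then repeat it densely along a vertical line.

Choose nonzero functions $\beta\in\D(\{|x|<1\})$ and $\omega\in\D((1,2))$. Put $\eps_l=2^{-l^2}$ and, for $N\ge1$,
\[
f_N(x,u)=\sum_{l\ge1}\eps_l^{N+1/2}\,\beta(x/\eps_l)\,\omega(2^lu),
\qquad(x,u)\in\R^d\times\R .
\]

\begin{lem}\label{block}
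The function $f_N$ has the following properties.
\begin{enumerate}
\item For $|\alpha|\le N$ and every $n$, $\partial_x^\alpha\partial_u^nf_N$ is continuous and bounded.
\item $f_N$ is smooth away from the origin, and $\partial_1^{N+1}\partial_uf_N$ is unbounded near the origin.
\item For every smooth $\varphi$ and every $n$, the function $x\mapsto\partial_u^nf_N(x,\varphi(x))$ is smooth.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\sum_l\eps_l^{1/2}2^{ln}<\infty$, the differentiated series in the first item converge uniformly. The terms of $f_N$ have disjoint supports, which shrink to the origin. The supremum of $|\partial_1^{N+1}\partial_u f_N|$ on the $l$th support is a fixed positive multiple of $\eps_l^{-1/2}2^l$. This gives the second item.

Suppose that the graph of $\varphi$ meets infinitely many of the supports. Then, for infinitely many $l$, there is $x_l$ with $|x_l|\le\eps_l$ and $2^{-l}\le\varphi(x_l)\le2^{1-l}$. It follows that $\varphi(0)=0$ and $2^{-l}\le C\eps_l$, which is impossible for large $l$. Along the graph, $\partial_u^nf_N$ is thus a finite sum of smooth functions.
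\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $(b_N)$ be a dense sequence of distinct real numbers. Choose $c_N>0$ such that $c_N|\partial_x^\alpha\partial_u^nf_N|\le2^{-N}$ for $|\alpha|,n\le N$. Define
\[
f(x,u)=\sum_{N\ge1}c_Nf_N(x,u-b_N),\qquad F(\varphi)=\int f(x,\varphi(x))\,dx .
\]
Every $\partial_u^nf$ is continuous and bounded, and vanishes for $|x|\ge1$. Hence $F$ is additive, compactly supported and Bastiani smooth. Its derivatives have the announced form, with $a_{n,\varphi}(x)=\partial_u^nf(x,\varphi(x))$.

Fix $n$ and $m$. The terms with $N<n+m$ contribute a smooth function to $a_{n,\varphi}$, by the third item of Lemma~\ref{block}. The remaining terms of $f$ add up to a function of class $C^{n+m}$. So $a_{n,\varphi}\in C^m$ for every $m$, which proves the first assertion.

Suppose that $F$ has a smooth Lagrangian at some $\varphi$. By the Euler--Lagrange formula, the function
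\[
(x,z)\longmapsto\nabla F_{\varphi+z}(x)=\partial_uf(x,\varphi(x)+z)
\]
is smooth for small $z\in\R$. Thus $\partial_uf$ is smooth near $(0,\varphi(0))$, and therefore near $(0,b_N)$ for some $N$. The terms of $f$ with index less than $N$ are smooth near that point. The sum of the terms with index greater than $N$ has a bounded derivative $\partial_1^{N+1}\partial_u$. It follows that $\partial_1^{N+1}\partial_uf_N$ is bounded near the origin, contrary to Lemma~\ref{block}.
\end{proof}

If the sum defining $f$ starts at $N=m+1$, then $\partial_uf$ is of class $C^m$ and $F$ satisfies \eqref{lip} for that $m$. So no single value of $m$ suffices in Theorem~\ref{thmA}.

\subsection{Proof of Theorem~\ref{thmB}}

For $t<s<\infty$, apply Theorem~\ref{quant}. For $t<s=\infty$, apply it with $t+1$ in place of $s$. For $t\ge s$, a $C^t$-local functional is $C^s$-local, so we only need an additive $C^s$ functional that is not $C^s$-local. Proposition~\ref{lower} provides one for $s<\infty$, and Theorem~\ref{thmC} for $s=\infty$. The converse is Lemma~\ref{easy}, and the last assertion follows by letting $t$ run over the integers.\qed

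\end{document}
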